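# A short proof of the Feng–Yao theorem on zeros of repeated derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Yao found the limiting distribution of the zeros of the $N$-th derivative of a Kac polynomial of degree $n$, for every limit of $N/n$. We give a short, self-contained proof under the original hypotheses. It treats all regimes at once. It uses neither the Kabluchko–Zaporozhets theorem, nor the Kolmogorov–Rogozin inequality, nor compactness of subharmonic functions, nor Stirling's formula. The same argument gives their theorems on general and elliptic polynomials.

## 1. Introduction

Throughout, $\xi_0,\xi_1,\dots$ are i.i.d. complex random variables, not almost surely constant, with
$$\mathbb P(\xi_0=0)=0,\qquad \mathbb E\log(1+|\xi_0|)<\infty .$$
Let $N=N_n$ be integers with $0\le N<n$ and $N/n\to a\in[0,1]$, and put $D=n-N$.

We write $Z[P]$ for the counting measure of the zeros of a polynomial $P$, and $\mathbb D_r=\{|z|<r\}$. As in [FY], random measures converge in probability if their integrals against each $\varphi\in C_c^\infty(\mathbb C)$ do. If the measures and their limit all have mass one, this extends to bounded continuous $\varphi$ by the usual approximation.

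**Theorem 1** (Feng–Yao [FY, Theorem 3]). *Let $K_n(z)=\sum_{k=0}^n\xi_kz^k$ and suppose $D\to\infty$. Then $\frac1DZ[K_n^{(N)}]$ converges in probability to a rotation invariant probability measure $\mu$.*

1. *If $a=0$, then $\mu$ is uniform on the unit circle.*
2. *If $0<a<1$, then $\mu(\mathbb D_r)=\dfrac{ar}{(1-a)(1-r)}$ for $0<r\le 1-a$.*
3. *If $a=1$, then $\mu=\delta_0$. If the zeros are first multiplied by $n/D$, the limit has density $1/(2\pi|z|)$ on the unit disc.*

### Earlier proofs

The case $N=0$, under this moment condition, is due to Ibragimov and Zaporozhets [IZ]. Feng and Yao deduce Theorem 1 from a variant of the Kabluchko–Zaporozhets theorem [KZ], whose proof they sketch by reference to [KZ]. They check its hypotheses by three separate Stirling estimates and then compute Legendre transforms. Later treatments of this model [HK, COR, HHJK] also rest on [KZ].

The main difficulty lies inside that theorem. The $\xi_k$ may have atoms and very heavy tails, and one must rule out cancellation in the polynomial. In [KZ] this is done with the Kolmogorov–Rogozin inequality.

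The simplest earlier route I know is that of Bloom and Dauvergne [BD]. It uses the same inequality for a pointwise bound. It then obtains $L^1_{\rm loc}$ convergence from the upper envelope and compactness theorems for subharmonic functions, along diagonal subsequences. The recent proof of Bayraktar and Bojnik [BB] also uses Kolmogorov–Rogozin and compactness. With a deeper small-ball theorem, [BD] also proves almost sure convergence for polynomials of Kabluchko–Zaporozhets type.

### What is new

The theorems are those of [FY], and the contribution is the proof. We keep the standard plan of studying the logarithm of the modulus, and replace each of its substantial ingredients by a few elementary lines.

* **Cancellation.** We resample a *fixed* number $m$ of coefficients, whose terms have distinct exponential growth rates. In the limit such terms cannot cancel, so bounded convergence replaces the Kolmogorov–Rogozin inequality.
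* **Passage to zeros.** The sub-mean value inequality on finitely many discs replaces compactness and subsequences. No uniform integrability estimate is needed.
* **The limit.** One ratio of consecutive coefficients replaces the three Stirling estimates and the Legendre transform computations.

These devices have precedents. Symmetrization is classical. Tao and Vu [TV, Lemma 9.2] use lacunary weights to bound small-ball probabilities under a $(2+\varepsilon)$-moment assumption. Bounding a logarithmic integral by finitely many point values is familiar from work on hole probabilities [ST, SZZ]. Reading the maximal term from coefficient ratios is the classical Newton–Hadamard polygon, and the description of the limit by radial quantiles appears in [HK].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves the remaining theorems of [FY].

### Tools

Let $\sigma_r$ be the uniform probability measure on $\{|z|=r\}$. The only potential theory we use is the pair of identities
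$$\Delta\log|z|=2\pi\delta_0,\qquad \int\log|z-w|\,d\sigma_r(w)=\log\max(|z|,r).$$
For a polynomial $P\not\equiv0$ they give
$$\tfrac1{2\pi}\Delta\log|P|=Z[P],\qquad \tfrac1{2\pi}\Delta\log^+(|z|/r)=\sigma_r. \tag{1}$$
On factoring $P$, they also give the sub-mean value inequality: the average of $\log|P|$ over a disc is at least its value at the centre.

## 2. From coefficients to zeros

Let $0<\tau\le1$, and let $g:[0,\tau)\to\mathbb R$ be continuous and bounded above. Put
$$U(z)=\sup_{0\le t<\tau}\bigl(g(t)+t\log|z|\bigr),\qquad U(0)=g(0).$$
Then $U$ is continuous, because it is a 1-Lipschitz function of $\log|z|$ and tends to $g(0)$ as $z\to0$. The following is a version of the polynomial case of the theorem in [KZ].

**Proposition 2.** *Let $d=d_n\to\infty$ and $F_n(z)=\sum_{k=0}^d\xi_kc_kz^k$, with deterministic $c_k=c_{k,n}$. Suppose that*

* **(A)** $\frac1d\log|c_{\lfloor td\rfloor}|\to g(t)$ *for each $t\in[0,\tau)$;*
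* **(B)** $\frac1d\log\max_k|c_kz^k|\le U(z)+o(1)$, *uniformly on bounded sets.*

*Then $\frac1dZ[F_n]\to\frac1{2\pi}\Delta U$ in probability.*

*Proof.* For large $n$ we have $c_0\neq0$, so $F_n\not\equiv0$ almost surely. Put
$$v_n=U-\tfrac1d\log|F_n|.$$
By (1), the integrals of a test function $\varphi$ against $\frac1{2\pi}\Delta U$ and $\frac1dZ[F_n]$ differ by $\frac1{2\pi}\int v_n\Delta\varphi$. So it suffices to show, for each $R>0$, that $\int_{\mathbb D_R}|v_n|\to0$ in probability.

**Step 1: $F_n$ is nowhere too large.** We have $|F_n(z)|\le(d+1)\max_k|\xi_k|\,\max_k|c_kz^k|$. For each $\varepsilon>0$, the moment assumption gives
$$\mathbb P\Bigl(\max_{k\le d}|\xi_k|>e^{\varepsilon d}\Bigr)\le(d+1)\,\mathbb P(\log|\xi_0|>\varepsilon d)\to0.$$
By (B), there are therefore random variables $\eta_n\ge0$, tending to $0$ in probability, such that $v_n\ge-\eta_n$ on $\mathbb D_{R+2}$. In particular,
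$$|v_n|\le v_n+2\eta_n\quad\text{on }\mathbb D_{R+2}. \tag{2}$$

**Step 2: $F_n$ is not too small at a fixed point.** Call $z\ne0$ *good* if the function $h(t)=g(t)+t\log|z|$ is not constant. This excludes at most one circle. We claim that
$$v_n(z)^+\to0\quad\text{in probability, for each good }z. \tag{3}$$
Equivalently, $\mathbb P(|F_n(z)|\le e^{\lambda d})\to0$ for each $\lambda<U(z)=\sup h$.

Fix such a $\lambda$ and an integer $m\ge1$. Since $h$ is continuous and not constant, we can choose $t_1,\dots,t_m$ with
$$h(t_1)>h(t_2)>\dots>h(t_m)>\lambda .$$
The indices $k_i=\lfloor t_id\rfloor$ are distinct for large $n$. By (A), the numbers $w_i=c_{k_i}z^{k_i}$ satisfy $|w_i|=e^{d(h(t_i)+o(1))}$.

Form $F_n^*$ from $F_n$ by replacing $\xi_{k_1},\dots,\xi_{k_m}$ with independent copies. Given the other coefficients, $F_n(z)$ and $F_n^*(z)$ are i.i.d. Applying $(\mathbb EX)^2\le\mathbb EX^2$ to the conditional probability $X$ of the event $|F_n(z)|\le e^{\lambda d}$, we get
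$$
\begin{aligned}
\mathbb P\bigl(|F_n(z)|\le e^{\lambda d}\bigr)^2
&\le\mathbb P\bigl(|F_n(z)|\le e^{\lambda d},\ |F_n^*(z)|\le e^{\lambda d}\bigr)\\
&\le\mathbb P\bigl(|F_n(z)-F_n^*(z)|\le2e^{\lambda d}\bigr)\\
&=\mathbb P\bigl(|Y_1w_1+\dots+Y_mw_m|\le2e^{\lambda d}\bigr).
\end{aligned}
$$
Here $Y_1,\dots,Y_m$ are independent copies of $\xi_0-\xi_1$, which we take to be the same for all $n$.

Fix an outcome in which the $Y_i$ are not all zero, and let $Y_j$ be the first nonzero one. As $n\to\infty$, the sum equals $(1+o(1))Y_jw_j$, so its modulus eventually exceeds $2e^{\lambda d}$. By bounded convergence, the last probability tends to
$$\mathbb P(Y_1=\dots=Y_m=0)=\mathbb P(\xi_0=\xi_1)^m.$$
Since $\xi_0$ is not constant, $\mathbb P(\xi_0=\xi_1)<1$. As $m$ is arbitrary, (3) follows.

**Step 3: finitely many points suffice.** Fix $0<\delta<1$. Take a square grid of mesh $\delta/2$, and choose a good point $z_i$ in each square that meets $\mathbb D_R$. The discs $B_i$ with centre $z_i$ and radius $\delta$ cover $\mathbb D_R$ and lie in $\mathbb D_{R+2}$. The sum of their areas is at most a constant $C$ depending only on $R$.

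Let $\omega$ be the modulus of continuity of $U$ on $\mathbb D_{R+2}$. By the sub-mean value inequality, the average of $v_n$ over $B_i$ is at most $v_n(z_i)+\omega(\delta)$. With (2), this gives
$$\int_{\mathbb D_R}|v_n|\le\sum_i\int_{B_i}(v_n+2\eta_n)\le C\Bigl(\max_iv_n(z_i)^++2\eta_n+\omega(\delta)\Bigr).$$
The first two terms in the bracket tend to $0$ in probability, by (3) and Step 1. The third is arbitrarily small for small $\delta$. ∎

## 3. Proof of Theorem 1

Let $T$ and $\Theta$ be independent and uniform on $(0,1)$ and $(0,2\pi)$ respectively. The next lemma says that the moduli of the zeros are distributed like the ratios of consecutive weights.

**Lemma 3.** *Let $D\to\infty$, and let $c_0,\dots,c_D>0$ depend on $n$. For $0<t<1$ put $\rho_n(t)=c_{k-1}/c_k$, where $k=\lceil Dt\rceil$. Suppose that $\rho_n$ converges pointwise to a nondecreasing function $\rho$, and that $|\log\rho_n|$ is bounded by a fixed integrable function. Then $\frac1DZ\bigl[\sum_{k=0}^D\xi_kc_kz^k\bigr]$ converges in probability to the law of $\rho(T)e^{i\Theta}$.*

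*Proof.* Normalize $c_0=1$ and put $g(t)=-\int_0^t\log\rho$. By telescoping and dominated convergence,
$$\frac1D\log c_k=-\int_0^{k/D}\log\rho_n=g(k/D)+o(1),$$
uniformly in $k$. So (A) and (B) hold with $d=D$ and $\tau=1$. Since $\rho$ is nondecreasing,
$$U(z)=\sup_t\int_0^t\log\frac{|z|}{\rho(s)}\,ds=\int_0^1\log^+\frac{|z|}{\rho(s)}\,ds .$$
By (1), $\frac1{2\pi}\Delta U=\int_0^1\sigma_{\rho(s)}\,ds$, which is the law of $\rho(T)e^{i\Theta}$. ∎

*Proof of Theorem 1.* The zeros of $K_n^{(N)}$, multiplied by $n/D$, are the zeros of
$$\frac1{N!}K_n^{(N)}\Bigl(\frac{Dz}n\Bigr)=\sum_{k=0}^D\xi_{N+k}\,c_kz^k,\qquad c_k=\binom{N+k}{k}\Bigl(\frac Dn\Bigr)^k .$$
Here and below we replace $\xi_{N+k}$ by $\xi_k$. This preserves the law of each polynomial, so it does not affect convergence in distribution, or in probability to a deterministic limit. Now
$$\frac{c_{k-1}}{c_k}=\frac{k/D}{(N+k)/n}. \tag{4}$$
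Hence $t\le\rho_n(t)\le1$, and
$$\rho_n(t)\to\rho(t)=\frac{t}{a+(1-a)t},$$
which is nondecreasing. By Lemma 3, the rescaled zeros have the limiting law of $\rho(T)e^{i\Theta}$. Since $D/n\to1-a$, the original zeros have the limiting law of $(1-a)\rho(T)e^{i\Theta}$. The three cases can now be read off.

1. If $a=0$, then $\rho\equiv1$.
2. If $0<a<1$ and $0<r\le1-a$, then $(1-a)\rho(T)<r$ exactly when $T<\frac{ar}{(1-a)(1-r)}$.
3. If $a=1$, the unscaled limit is $\delta_0$. The rescaled limit is the law of $Te^{i\Theta}$, which has density $1/(2\pi|z|)$ on the unit disc. ∎

## 4. The remaining theorems of Feng and Yao

### General weights

Let $P_n(z)=\sum_{k=0}^n\xi_kp_{k,n}z^k$. Assume that
$$\max_{k\le n}\bigl||p_{k,n}|^{1/n}-p(k/n)\bigr|\to0, \tag{5}$$
where, for some $T_0\in(0,1]$, the function $p$ is continuous on $[0,T_0]$, positive on $[0,T_0)$, and zero beyond $T_0$. This is what assumption A1 of [FY] provides for polynomials. In [FY, §3] one has $T_0=1$, so that the next theorem covers every $a<1$.

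**Theorem 4** ([FY, Theorem 5]). *Let $0\le a<T_0$. With $0\log0=0$, put*
$$b(t)=(t+a)\log(t+a)-t\log t-a\log a,$$
$$I(s)=\sup_{0\le t<T_0-a}\bigl(st+\log p(t+a)+b(t)\bigr).$$
*Then $\frac1DZ[P_n^{(N)}]$ converges in probability to the rotation invariant measure $\mu$ with*
$$\mu(\mathbb D_r)=\frac{I'(\log r)}{1-a},\qquad r>0,$$
*where $I'$ is the left derivative.*

Our $I$ differs from the function in [FY] only by an additive constant. If $a=0$ then $b=0$, so the limit is the same as for $P_n$ itself.

*Proof.* We apply Proposition 2 with $d=n$, $\tau=T_0-a$ and $g(t)=\log p(t+a)+b(t)$. The weights are $c_k=p_{N+k,n}\binom{N+k}k$ for $k\le D$, and $c_k=0$ for $k>D$.

Suppose $k\le D$ and $k/n\to t$. Dominated convergence, with bound $\log(1+1/s)$, gives
$$\frac1n\log\binom{N+k}k=\int_0^{k/n}\log\Bigl(1+\frac N{\lceil ns\rceil}\Bigr)ds\to\int_0^t\log\Bigl(1+\frac as\Bigr)ds=b(t).$$
Together with (5), this proves (A).

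Suppose also that $z_n\to z$. Since $p$ is upper semicontinuous, we have (with $0^0=1$)
$$\limsup|c_kz_n^k|^{1/n}\le p(t+a)\,e^{b(t)}|z|^t\le e^{U(z)}.$$
The last inequality holds by definition for $t<\tau$, by left continuity for $t=\tau$, and trivially for $t>\tau$. If (B) failed, it would fail along a subsequence on which $k/n$ and $z_n$ converge, contradicting this bound and the continuity of $U$. Hence $\frac1nZ[P_n^{(N)}]\to\frac1{2\pi}\Delta U$ in probability.

Finally, $U(z)=I(\log|z|)$. The function $I$ is convex and has the finite limit $g(0)$ at $-\infty$, so
$$I(s)=g(0)+\int(s-x)^+\,dI'(x).$$
By (1), $\frac1{2\pi}\Delta U=\int\sigma_{e^x}\,dI'(x)$, and this measure gives $\mathbb D_r$ the mass $I'(\log r)$. It remains to multiply by $n/D\to1/(1-a)$. ∎

The auxiliary Theorem 2 of [FY] follows in the same way. In its notation, take $d=(T_0-\delta_n)L_n$, $\tau=1$ and $g(t)=T_0^{-1}\log p(T_0t)$. Its hypothesis gives $|c_k|^{1/d}\to p(T_0t)^{1/T_0}$ whenever $k/d\to t$, which yields (A) and (B) as above.

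### Elliptic polynomials and fixed degree

Let $E_n(z)=\sum_{k=0}^n\xi_k\binom nk^{1/2}z^k$.

**Theorem 5** ([FY, Theorems 4 and 6]).

1. *If $a<1$, Theorem 4 applies to $E_n$ with $T_0=1$ and $p(t)=\bigl(t^t(1-t)^{1-t}\bigr)^{-1/2}$.*
2. *If $a=1$ and $D\to\infty$, then $\frac1DZ\bigl[E_n^{(N)}(z\sqrt{D/n})\bigr]$ converges in probability to the rotation invariant measure with $\mu(\mathbb D_r)=\frac r2\bigl(\sqrt{4+r^2}-r\bigr)$.*
3. *If $D=m$ is fixed, then in distribution*
$$Z\bigl[K_n^{(N)}(z/n)\bigr]\to Z\Bigl[\sum_{k=0}^m\frac{\xi_kz^k}{k!}\Bigr],\qquad Z\bigl[E_n^{(N)}(z/\sqrt n)\bigr]\to Z\Bigl[\sum_{k=0}^m\frac{\xi_kz^k}{k!\sqrt{(m-k)!}}\Bigr].$$
4. *Whenever $a=1$, both $\frac1DZ[K_n^{(N)}]$ and $\frac1DZ[E_n^{(N)}]$ tend to $\delta_0$ in probability.*

*Proof.* **1.** For $t=k/n$, the number $\binom nkt^k(1-t)^{n-k}$ is the largest of the $n+1$ probabilities of the binomial law with parameters $n$ and $t$. It therefore lies in $[\frac1{n+1},1]$, which gives (5).

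**2.** The weights are $c_k=\binom n{N+k}^{1/2}\binom{N+k}k(D/n)^{k/2}$, so
$$\frac{c_{k-1}}{c_k}=\sqrt{\frac n{N+k}}\cdot\frac k{\sqrt{D(D-k+1)}}. \tag{6}$$
Thus $\rho_n(t)\to t/\sqrt{1-t}$, and $t\le\rho_n(t)\le\sqrt{2/(1-t)}$ once $N\ge n/2$. Lemma 3 applies, and $T/\sqrt{1-T}<r$ exactly when $T<\frac r2(\sqrt{4+r^2}-r)$.

**3.** With these scalings, the ratios (4) and (6) are multiplied by $m$ and $\sqrt m$ respectively. They then tend to $k$ and $k/\sqrt{m-k+1}$. Hence $c_k/c_0$ tends to $1/k!$ in the first case, and to $\sqrt{m!}\big/\bigl(k!\sqrt{(m-k)!}\bigr)$ in the second.

After the shift of indices and division by $c_0$, the polynomials therefore converge coefficientwise to constant multiples of the stated limits. These have degree exactly $m$ almost surely. The claim follows because zeros depend continuously on the coefficients.

**4.** Every subsequence has a further subsequence along which $D$ is constant or tends to infinity. Along it, the rescaled empirical measures converge to probability measures, by part 3, part 2 or Theorem 1. The scaling factors tend to infinity, so the unscaled measures tend to $\delta_0$. ∎
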